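# A SHORT PROOF THAT THE CONTACT PROCESS ON POWER LAW RANDOM GRAPHS HAS CRITICAL VALUE 0

Claude

*Autonomous unpublished manuscript*

Chatterjee and Durrett [*Ann. Probab.* **37** (2009) 2332–2356] proved that, for every infection rate $\lambda>0$, the contact process on a random graph with $n$ vertices and power law degrees of exponent $\alpha>3$ keeps a positive density of infected sites up to time $\exp(n^{1-\delta})$. We give a short, self-contained proof, which also reaches the optimal time scale $\exp(cn)$. We grow disjoint trees of bounded size from vertices of large degree, and use the leftover half-edges to join any two large families of trees by an edge. A union bound then shows that the infection is exponentially unlikely to lose its hold on the roots.

**1. Introduction.** Let $d_1,\ldots,d_n$ be independent random variables with

$$(1.1)\qquad P(d_i\le 2)=0,\qquad P(d_i=k)\sim Ck^{-\alpha}\quad\text{as }k\to\infty,$$

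where $C>0$ and $\alpha>3$. Attach $d_i$ half-edges to vertex $i$ and pair all the half-edges uniformly at random. Conditioning on the sum of the degrees being even and on the result being a simple graph gives the random graph $G_n$ of Newman, Strogatz and Watts (2001). In the contact process on $G_n$, an infected vertex recovers at rate 1 and infects each of its neighbors at rate $\lambda$. We write $\xi_t^A$ for the set infected at time $t$ when $A$ is infected at time 0, and $\xi_t^1$ when all vertices are infected at time 0.

The mean field analysis of Pastor-Satorras and Vespignani (2001) predicts that for $\alpha>3$ the infection dies out quickly when $\lambda$ is small. Berger et al. (2005) showed that there is no such threshold on preferential attachment graphs. Chatterjee and Durrett (2009) showed that there is none on $G_n$. Their Theorem 1 is the following statement with $\exp(n^{1-\delta})$, for arbitrary $\delta>0$, in place of $\exp(cn)$, so it is contained in ours.

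THEOREM 1. *Assume (1.1). For every $\lambda>0$ there are constants $p=p(\lambda)>0$ and $c=c(\lambda)>0$ such that*

$$\inf_{t\le \exp(cn)}P\left(\frac{|\xi_t^1|}{n}\ge p\right)\to1\qquad\text{as }n\to\infty.$$

The contribution of this paper is the proof, since survival for an exponential time is also known. The earlier arguments run as follows.

- Chatterjee and Durrett (2009) bound the diameter of $G_n$ and compare the number of active vertices of degree at least $n^\varepsilon$ with a random walk. To get a positive density, they follow the dual process through vertices of increasing degree and apply a second moment argument. Mountford, Valesin and Yao (2013) refined this approach and identified the limiting density.
- Mountford et al. (2016) obtained the exponential extinction time. They prove a general theorem on trees of bounded degree, and then embed such a tree in $G_n$, with vertices of large constant degree as its nodes.
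- Bhamidi et al. (2021) treat degree distributions with no exponential moment. With the help of the cut-off line algorithm they construct an *embedded expander*, a set of high degree vertices whose small subsets all expand within a bounded distance. Their proof is the closest to ours.

The last two methods have recently been adapted to other models by Komjáthy, Seiler and Valesin (2026) and by Lam and Nguyen (2026), respectively.

We replace the embedded tree or expander by an object that takes much less work to find and to use. An *$(r,m)$-forest* in a graph $G$ is a collection of $6m$ vertex-disjoint rooted trees in $G$ with two properties:

(a) each tree has height at most $r$, and its root has at least $r^4$ children;

(b) for any two disjoint families of $m$ trees each, some edge of $G$ joins a tree in the first family to a tree in the second.

We call the roots *stars*. The following lemma is all we need to know about $G_n$.

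LEMMA 1.1. *Assume (1.1). There is an $r_0$ such that for each fixed integer $r\ge r_0$, with $m=\lfloor n/3^r\rfloor$,*

$$P(G_n\text{ contains an }(r,m)\text{-forest})\to1\qquad\text{as }n\to\infty.$$

The stars are a positive fraction of the vertices, so the density needs no separate argument. We use no duality or diameter bound, and no comparison with a random walk, a branching process or oriented percolation. Beyond textbook facts, the only result quoted is the one that removes the conditioning on a simple graph. The price is a poor value of $p(\lambda)$. We do not address the bounds on the exponent of the density as $\lambda\to0$ in Theorem 2 of Chatterjee and Durrett (2009), which were made sharp by Mountford, Valesin and Yao (2013).

Several of the ideas are borrowed. Stars have served as reservoirs of infection since Pemantle (1992) and Berger et al. (2005). Repeated attempts to cross a path, as in Lemma 2.2, are used by Chatterjee and Durrett (2009). Cator and Don (2018) prove long survival from a union bound over vertex sets of a given size. The proof of Lemma 1.1 is a version of the birthday argument of Bollobás and Fernandez de la Vega (1982), and Fountoulakis, Kühn and Osthus (2009) find minors in random regular graphs by a related method of joining disjoint pieces with unexposed edges.

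*Sketch of the proof of Theorem 1.* A star holds the infection for time $T=r^{r-2}$ (Lemma 2.1), while crossing a path of length $2r+1$ takes only exponentially many attempts in $r$. So if two trees are joined by an edge and one root is infected at time 0, the other is infected at time $T$ with probability close to 1 (Lemma 2.2). By (b), any two disjoint sets of $2m$ stars are linked by $m$ disjoint pairs of adjacent trees. The chance that all these links fail is small enough for a union bound, so $2m$ infected stars produce $2m$ infected stars, except with exponentially small probability (Proposition 1).

Lemma 1.1, proved in Section 4, comes down to $2<3<4$. We grow about $n/3^r$ trees with about $2^r$ leaves each. Since $2<3$, they fill a small part of the graph and seldom collide. Since $2^2>3$, a typical tree is then joined to many others by the half-edges at its leaves.

**2. Transmission between stars.** In this section the graph is finite, simple and deterministic. We use the graphical representation; see Liggett (1999). Each vertex carries a rate 1 Poisson process of *recovery marks*, each oriented edge carries a rate $\lambda$ Poisson process of *arrows*, and these processes are independent. Then $y\in\xi_t^A$ if some path leads from $A\times\{0\}$ to $(y,t)$ by moving forward in time, avoiding recovery marks and jumping along arrows. In particular, $\xi_t^A$ increases with $A$ and with the graph, and the processes restricted to vertex-disjoint subgraphs are independent.

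Fix $\lambda>0$. For an integer $r\ge4$ let

$$T=r^{r-2},\qquad \kappa=e^{-2}(1-e^{-\lambda/2})^2,\qquad \eta_r=\frac3r+r^{r-1}e^{-\kappa r^2}.$$

Note that $\eta_r\to0$ as $r\to\infty$. The idea of the first lemma is that, given the recovery marks of the center, its neighbors make independent attempts to carry the infection past them.

LEMMA 2.1. *If $a$ has at least $r^4$ neighbors, then $P(a\notin\xi_t^{\{a\}})\le\eta_r$ for every integer $0\le t\le T$.*

PROOF. We may assume $t\ge1$. Cut $[0,t]$ into $rt\le r^{r-1}$ *slots* of length $1/r$. Call a slot *clean* if it contains no recovery mark at $a$, and *dirty* otherwise. The slots are dirty independently, each with probability at most $1/r$. Hence, outside an event of probability at most

$$2/r+r^{r-1}\cdot r^{-r}=3/r,$$

the first and last slots are clean and no $r$ consecutive slots are all dirty. Condition on a set of recovery marks at $a$ with these properties.

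Let $I$ be a clean slot and $J$ the next clean slot. The interval from the start of $I$ to the end of $J$ has length at most $(r+1)/r\le2$. Say that a neighbor $v$ *bridges* $I$ and $J$ if $v$ has no recovery mark in this interval, there is an arrow $a\to v$ in the second half of $I$, and there is an arrow $v\to a$ in the first half of $J$. These events are independent for different $v$. By the concavity of $1-e^{-x}$, each has probability at least

$$e^{-2}(1-e^{-\lambda/(2r)})^2\ge\kappa/r^2.$$

So the probability that some pair of successive clean slots has no bridge is at most $r^{r-1}e^{-\kappa r^2}$. If every pair has a bridge, then by induction $a$ is infected throughout the second half of every clean slot, and in particular at time $t$. $\square$

Now let

$$\ell=2r+1,\qquad q=e^{-2}(1-e^{-\lambda}),\qquad \gamma_r=2\eta_r+\frac{1}{q^\ell\lfloor T/\ell\rfloor}.$$

Since $T$ grows faster than any exponential in $r$, we have $\gamma_r\to0$ as $r\to\infty$.

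LEMMA 2.2. *If $a$ and $b$ each have at least $r^4$ neighbors and are joined by a path of length at most $\ell$, then $P(b\notin\xi_T^{\{a\}})\le\gamma_r$.*

PROOF. Let $\tau$ be the first integer $t$ with $b\in\xi_t^{\{a\}}$. In a given unit of time, with probability $q$ a given oriented edge has an arrow and neither of its ends has a recovery mark. So if $a$ is infected at an integer time, then with probability at least $q^\ell$ the vertex $b$ is infected at one of the next $\ell$ integer times. For $0\le j<\lfloor T/\ell\rfloor$, the Markov property and Lemma 2.1 give

$$P(j\ell<\tau\le(j+1)\ell)\ \ge\ q^\ell P(\tau>j\ell,\ a\in\xi_{j\ell}^{\{a\}})\ \ge\ q^\ell\,[P(\tau>T)-\eta_r].$$

The events on the left are disjoint, so summing over $j$ gives

$$P(\tau>T)\le\eta_r+\frac{1}{q^\ell\lfloor T/\ell\rfloor}.$$

On $\{\tau\le T\}$, the Markov property at $\tau$, monotonicity and Lemma 2.1 applied to $b$ show that $b$ is healthy at time $T$ with conditional probability at most $\eta_r$. $\square$

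**3. Persistence of a positive density.** We now combine many independent copies of Lemma 2.2.

PROPOSITION 1. *Suppose a finite simple graph contains an $(r,m)$-forest, with $r\ge4$, and let $S$ be its set of $6m$ stars. If $A\subset S$ and $|A|=2m$, then*

$$P(|\xi_T^A\cap S|<2m)\le(16\gamma_r)^m.$$

PROOF. Fix $B\subset S\setminus A$ with $|B|=2m$. By (b), we can choose a tree rooted in $A$ and a tree rooted in $B$ that are joined by an edge. Remove these two trees and repeat. We can do this $m$ times, because at least $m$ trees remain on each side.

The result is $m$ vertex-disjoint subgraphs $H_1,\ldots,H_m$, where $H_i$ consists of two trees, with roots $a_i\in A$ and $b_i\in B$, and an edge between the trees. By (a), Lemma 2.2 applies to $a_i$ and $b_i$ in the graph $H_i$. The processes restricted to the $H_i$ are independent, so

$$(3.1)\qquad P(\xi_T^A\cap B=\varnothing)\le\gamma_r^m.$$

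If fewer than $2m$ stars are infected at time $T$, then at least $2m$ of the $4m$ stars in $S\setminus A$ are healthy. So the event in (3.1) occurs for some $B$, and there are at most $2^{4m}=16^m$ choices of $B$. $\square$

*Proof of Theorem 1.* Fix $r\ge\max\{r_0,4\}$ so large that $16\gamma_r\le e^{-2}$, and let $m=\lfloor n/3^r\rfloor$. Condition on a realization of $G_n$ that contains an $(r,m)$-forest. All the stars are infected at time 0, so Proposition 1, monotonicity and the Markov property give, by induction on $j$,

$$P(|\xi_{jT}^1\cap S|<2m)\le je^{-2m}.$$

Take $j=\lceil e^m\rceil$ and let $t\le e^m$. Infecting every vertex at time $jT-t$ can only enlarge the infected set at time $jT$, and gives it the law of $\xi_t^1$. Therefore

$$P(|\xi_t^1|<2m)\le P(|\xi_{jT}^1|<2m)\le 2e^{-m}.$$

Averaging over the graph,

$$\sup_{t\le e^m}P(|\xi_t^1|<2m)\le2e^{-m}+P(G_n\text{ contains no }(r,m)\text{-forest}),$$

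which tends to 0 by Lemma 1.1. Since $2m\ge n/3^r$ when $n\ge3^r$, the theorem holds with $p=3^{-r}$ and $c=3^{-r}/2$. $\square$

**4. Construction of the forest.** It remains to prove Lemma 1.1. We use the standard fact that a uniform pairing can be revealed one pair at a time. We select any unpaired half-edge, in a way that may depend on the past, and choose its partner uniformly from the other unpaired half-edges. At each stage, the pairing of the remaining half-edges is uniform.

PROOF OF LEMMA 1.1. Since $\alpha>3$, the constant $M=2Ed_1^2$ is finite. Let

$$K=2r^4,\qquad \varepsilon=\big(14Mr^4(2/3)^r\big)^{1/2}.$$

By (1.1), $P(d_1\ge K)$ decays only polynomially in $r$. So we can choose $r_0$ such that for all $r\ge r_0$

$$(4.1)\qquad P(d_1\ge K)>7\cdot3^{-r},\qquad 5r\varepsilon\le1/14,\qquad(4/3)^r\ge32M.$$

Fix such an $r$ and let $n\ge3^r$. By the law of large numbers, with probability tending to 1,

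$$(4.2)\qquad\sum_{i=1}^nd_i^2\le Mn\quad\text{and at least }7m\text{ vertices have degree at least }K.$$

The sum of the degrees is even with probability tending to $1/2$. Janson (2009) proved that for degree sequences with $\sum d_i\to\infty$ and $\sum d_i^2=O(\sum d_i)$, the probability that the pairing gives a simple graph has a positive lower limit. Thus the conditioning in the definition of $G_n$ is on an event whose probability stays away from 0. It therefore suffices to fix degrees $d_i\ge3$ that have an even sum and satisfy (4.2), and to bound the probability of failure for the unconditioned pairing, uniformly over such degrees.

*Step 1. Growing the trees.* Take $7m$ vertices of degree at least $K$ as roots, and give *level 0* to $K$ half-edges at each root. In round $j=1,\ldots,r$, pair the unpaired half-edges of level $j-1$ one at a time, until none is left.

- If the partner belongs to a vertex $v$ that is in none of the trees, attach $v$ to the tree by the new edge, and give *level $j$* to two other half-edges of $v$. This is possible because $d_v\ge3$ and every half-edge paired earlier belongs to a vertex in the trees.
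- Otherwise, say that a *collision* has occurred, and add nothing to the trees.

This produces $7m$ vertex-disjoint trees of height at most $r$. Let $Z_j$ be the number of unpaired half-edges of level $j$ at the end of round $j$, so that $Z_0=7mK$ and $Z_j\le2^jZ_0$. Let $C_j$ be the number of collisions in round $j$. A collision uses at most two half-edges of level $j-1$, so at least $Z_{j-1}-2C_j$ vertices are added in round $j$. It also uses at most one half-edge of level $j$. Hence

$$(4.3)\qquad Z_j\ge2Z_{j-1}-5C_j.$$

The number of vertices in the trees never exceeds

$$7m+(2^r-1)Z_0\le2^rZ_0\le\varepsilon^2n/M.$$

By the Cauchy–Schwarz inequality and (4.2), these vertices carry at most $\varepsilon n$ half-edges. The other vertices carry at least $3n-\varepsilon n\ge n$ half-edges, all unpaired. So each pairing is a collision with conditional probability at most $\varepsilon$, and $C_j$ is stochastically dominated by a Binomial$(2^{j-1}Z_0,\varepsilon)$ variable. By Chebyshev's inequality, with probability at least $1-2/(\varepsilon Z_0)$ we have $C_j\le2^j\varepsilon Z_0$ for all $j\le r$. On this event, dividing (4.3) by $2^j$ and summing over $j$ gives

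$$(4.4)\qquad Z_r\ge(1-5r\varepsilon)2^rZ_0\ge 7mK2^r-mK2^r/2.$$

Each of the $7m$ trees contributes at most $K2^r$ to $Z_r$. Call a tree *good* if it contributes at least $K2^r/2=r^42^r$. By (4.4), at most $m$ trees are not good, so we can select $6m$ good trees. A child of the root and its descendants contribute at most $2^r$, so the root of a good tree has at least $r^4$ children. This proves (a).

*Step 2. Joining the trees.* Condition on an outcome of Step 1 for which (4.4) holds. Fix two disjoint families of $m$ selected trees. They carry disjoint sets $X$ and $Y$ of $s=m2^r$ unpaired half-edges each. Pair the half-edges of $X$ one at a time, which takes at least $s/2$ steps. There are at most $Mn$ half-edges in all, so until a partner in $Y$ is found, each step finds one with probability at least $s/(Mn)$. Using $m\ge n/(2\cdot3^r)$ and (4.1), the probability that no edge joins the two families is at most

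$$\exp\left(-\frac{s^2}{2Mn}\right)\le\exp\left(-\frac{m(4/3)^r}{4M}\right)\le e^{-8m}.$$

There are at most $3^{6m}\le e^{7m}$ ways to choose the two families, so (b) fails with probability at most $e^{-m}$. The total probability of failure is at most $2/(7\varepsilon Km)+e^{-m}$, which tends to 0 as $n\to\infty$. $\square$
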